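\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{qn}{Question}[section]
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\gl}{\mathrm{GL}}
\newcommand{\gf}{\mathrm{GF}}
\newcommand{\psl}{\mathrm{PSL}}
\newcommand{\psu}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}
\title{The possible indices of the subgroup generated by derangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D(G)$ be the subgroup generated by the derangements in a transitive
permutation group $G$ of degree $n$. Bailey, Cameron, Giudici and Royle
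conjectured that $|G:D(G)|\leqslant\sqrt n-1$ when $G$ is not a Frobenius
group, and Gao and Yang have recently proved this. We determine, for every
$n$, the exact set of values which the index takes on non-Frobenius groups,
and hence the best possible bound in each degree. If $n$ is not a prime power,
the values are the common divisors of the numbers $n_p-1$, where $n_p$ is the
$p$-part of $n$. If $n$ is a prime power they fall into three explicit
families, one of which involves Fermat primes.

For primitive groups which are not affine, we prove that
$|G:D(G)|\leqslant3\log_{28}n$, with equality in infinitely many degrees.
\end{abstract}

\section{Introduction}

By a theorem of Jordan, every finite transitive permutation group $G$ of
degree $n>1$ has an element without fixed points. Such elements are called
derangements, and they generate a normal subgroup $D(G)$. This paper is about
the numbers which can occur as $|G:D(G)|$ when $n$ is given.

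The subgroup was introduced by Zantema~\cite{zantema}. Bailey, Cameron,
Giudici and Royle~\cite{bcgr} showed that its index divides $n-1$, a value
attained by the sharply $2$-transitive groups. They conjectured that
$|G:D(G)|\leqslant\sqrt n-1$ if $G$ is not a Frobenius group, and proved this
for imprimitive groups and for non-affine primitive groups.
Garzoni~\cite{garzoni} proved the conjecture for large $n$, and Gao and
Yang~\cite{gy} for all $n\geqslant4$.

That bound is attained when $n$ is an even power of a prime. We shall see
that it is attained in no other degree, and we replace it by a complete list
of the indices which occur. We write $n_p$ for the largest power of the prime
$p$ dividing $n$. Regular groups do not count as Frobenius groups.

\begin{theorem}\label{t:sylow}
Let $G$ be a transitive permutation group of degree $n>1$. Then $|G:D(G)|$
divides $n_p-1$ for every prime $p$ dividing $n$. Conversely, if $n$ is not a
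prime power, then every common divisor of these numbers is equal to
$|G:D(G)|$ for some transitive non-Frobenius group $G$ of degree $n$.
\end{theorem}

For prime powers the answer is less uniform.

\begin{theorem}\label{t:power}
Let $p$ be a prime and $d\geqslant2$. There is a transitive non-Frobenius
group $G$ of degree $p^d$ with $|G:D(G)|=m$ if and only if $m$ divides one of
the following numbers:
\begin{enumerate}\itemsep0pt
\item $p^e-1$, where $e$ is a proper divisor of $d$;
\item $r(p^{d/r}-1)/t$, where $r$ is a prime dividing both $d$ and
$p^{d/r}-1$, and $t\ne r$ is a prime dividing $p^{d/r}-1$;
\item $s(p^c-1)/\gcd(4,p-1)$, where $d=2^ac$ with $a\geqslant1$ and $c$ odd,
$s=2^a+1$ is prime, $p$ is odd and a primitive root modulo $s$, and
$p\equiv1\pmod4$ if $a=1$.
\end{enumerate}
A transitive non-Frobenius group of prime degree has $D(G)=G$.
\end{theorem}

For example, the indices in degree $81$ are $1,2,4,5,8$, and those in degree
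$343$ are $1,2,3,6,9$. The two theorems give the optimal bound in every
degree.

\begin{cor}\label{c:max}
The largest value of $|G:D(G)|$ for a transitive non-Frobenius group of
degree $n>1$ is $1$ if $n$ is prime, and $\gcd\{n_p-1:p\mid n\}$ if $n$ is not
a prime power. If $n=p^d$ with $d>1$, and $\ell$ is the least prime divisor of
$d$, then it is
\[
\begin{cases}
\ell(p^{d/\ell}-1)/2&\text{if }p\equiv1\pmod\ell,\\
p^{d/\ell}-1&\text{otherwise,}
\end{cases}
\]
and is attained by a primitive group.
\end{cor}

In particular, if $n=p^d$ with $d>1$ odd, the index is at most
$\frac32(n^{1/3}-1)$; and if $n$ has $k\geqslant2$ distinct prime divisors, it
is less than $n^{1/k}-1$.

For non-affine primitive groups, lower bounds on the proportion of
derangements due to {\L}uczak and Pyber and to Fulman and Guralnick imply that
$|G:D(G)|=O(\log n)$; see \cite{fg} and the introduction of~\cite{garzoni}. We
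find the best constant.

\begin{theorem}\label{t:log}
Every non-affine primitive group $G$ of degree $n$ satisfies
$|G:D(G)|\leqslant3\log_{28}n$. Equality is attained whenever $n=28^k$ and $k$
is a power of~$3$.
\end{theorem}

Our method is to pass, by the Frattini argument, to the normaliser of a
subgroup of prime power order. The Frattini argument has been used before to
study the structure of $G/D(G)$, in the language of Frobenius--Wielandt
groups; see \cite{bcgs}, which builds on work of Espuelas~\cite{espuelas}. We
do not use the results of \cite{garzoni} or \cite{gy}, so we also obtain a new
proof of the conjecture. The Classification of Finite Simple Groups is needed
only for non-affine primitive groups, in Section~\ref{s:prim}.

\section{Proofs of the basic results}\label{s:basic}

Let $G$ be transitive on $\Omega$, let $\alpha\in\Omega$, and put $D=D(G)$.
Zantema proved that \emph{$D$ is transitive, and every element of
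$G\setminus D$ has exactly one fixed point}; see \cite[Theorem 1.1]{bcgr}. We
use these facts freely. The next lemma is a form of
\cite[Theorem 1.1(d)]{bcgr}; compare \cite[Lemma 2.1]{gy}.

\begin{lemma}\label{l:count}
Let $L\leqslant G_\alpha$, and let $\Delta$ be an $L$-invariant set containing
$\alpha$. Then $L/(L\cap D)$ permutes the orbits of $L\cap D$ on
$\Delta\setminus\{\alpha\}$ semiregularly. In particular, $|LD:D|$ divides
$|\Delta|-1$.
\end{lemma}

\begin{proof}
The stabiliser in $L$ of the orbit containing $\beta\ne\alpha$ is
$(L\cap D)L_\beta$, and $L_\beta\leqslant D$ because it fixes two points.
\end{proof}

\begin{lemma}\label{l:between}
If $D\leqslant G_1\leqslant G$, then $G_1$ is transitive, $D(G_1)=D$, and
$G_1$ has the same two-point stabilisers as $G$.
\end{lemma}

\begin{proof}
The transitive group $D$ contains all derangements and all two-point
stabilisers of $G$.
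\end{proof}

\paragraph{Proof of the first part of Theorem~\ref{t:sylow}}
By Lemma~\ref{l:between}, applied to the preimages of the Sylow subgroups of
$G/D$, we may assume that $G/D$ is a non-trivial $r$-group for a prime $r$.
Consider the $p$-subgroups $P$ of $D$ which contain a Sylow $p$-subgroup of
$D_\alpha$ and satisfy $N_{G_\alpha}(P)D=G$. A Sylow $p$-subgroup of
$D_\alpha$ is one of these, by the Frattini argument in $G_\alpha$. Choose $P$
of largest order.

Let $M=N_G(P)$ and $\Delta=\alpha^M$. Lemma~\ref{l:count}, with $L=M_\alpha$,
gives $|\Delta|\equiv1\pmod r$. Let $P_1$ be a Sylow $p$-subgroup of
$M\cap D$. The Frattini argument gives $N_M(P_1)D=G$, so a Sylow $r$-subgroup
$S$ of $N_M(P_1)$ satisfies $SD=G$. Now $S$ fixes a point of $\Delta$, and
after conjugating $P_1$ and $S$ by an element of $M$ we may assume that it
fixes $\alpha$. Then $N_{G_\alpha}(P_1)D=G$. Also $P\leqslant P_1$, since $P$
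is normal in $M$. Hence $P_1=P$, by the choice of $P$.

Thus $P$ is a Sylow $p$-subgroup of $N_D(P)$, and therefore of $D$. So the
orbit $\alpha^P$ has size $|D|_p/|D_\alpha|_p=n_p$. This orbit is invariant
under $N_{G_\alpha}(P)$, and Lemma~\ref{l:count} shows that $|G:D|$ divides
$n_p-1$.\qed

\medskip

Now let $n=p^d$. We say that $m$ has \emph{type} (a), (b) or (c) if it divides
a number in the corresponding part of Theorem~\ref{t:power}.

\begin{lemma}\label{l:imprim}
If $G$ is imprimitive of degree $p^d$, then $|G:D|$ has type (a).
\end{lemma}

\begin{proof}
Take a block of size $p^b$ containing $\alpha$, with $0<b<d$. By
Lemma~\ref{l:count}, the index divides $p^b-1$ and $p^d-1$, and so divides
$p^{\gcd(b,d)}-1$.
\end{proof}

Indices of type (b) will arise through the following lemma.

\begin{lemma}\label{l:arith}
Suppose that $m=km_1$ divides $p^d-1$, where $k>1$ divides $d$ and $m_1$ is a
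proper divisor of $p^{d/k}-1$. Then $m$ has type (a) or (b).
\end{lemma}

\begin{proof}
Let $r$ be the largest prime divisor of $k$, and $q=p^{d/r}$. Every prime $u$
dividing $m$ divides $q-1$. This is clear if $u\mid m_1$; and if $u\mid k$,
then the order of $q$ modulo $u$ divides $r$ and is less than $r$.

We claim that $m$ divides $r(q-1)$. This is immediate if $k=r$, so let
$k\ne r$. If $r=2$, then $4\mid k$, so $q$ is an odd square and
$q\equiv1\pmod4$. Hence, whether or not $r=2$, the number $(q^r-1)/(q-1)$ is
divisible by $r$ exactly once, and by no other prime divisor of $q-1$. As $m$
divides $q^r-1$, the claim follows.

Finally, $m/r<(k/r)(p^{d/k}-1)\leqslant q-1$. So $m/r$ divides $(q-1)/t$ for
some prime divisor $t$ of $q-1$. Then $m$ has type (a) if $t=r$, and type (b)
otherwise.
\end{proof}

\section{Affine groups}\label{s:affine}

Let $V=\gf(p)^d$ and $H\leqslant\gl(V)$, and let $R=R(H)$ be generated by the
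elements of $H$ which fix a non-zero vector. By
\cite[Proposition 3.1]{bcgr}, the affine group $V\rtimes H$ satisfies
$D(V\rtimes H)=V\rtimes R$. It is regular or Frobenius exactly when $R=1$. In
this section we prove the following result.

\begin{prop}\label{p:affine}
If $R\ne1$, then $m=|H:R|$ has type (a), (b) or (c).
\end{prop}

\subsection{Preliminaries and a reduction}

We assume throughout that $R\ne1$ (so $d\geqslant2$), and that \emph{$m$ has
neither type (a) nor type (b)}. By Lemma~\ref{l:count},
\begin{equation}\label{e:sub}
\text{if $L\leqslant H$ preserves a subspace $W$, then $|LR:R|$ divides
$|W|-1$.}
\end{equation}
Call $L$ a \emph{supplement} if $LR=H$. As in Lemma~\ref{l:imprim}, it follows
that every supplement is irreducible.

Choose $x\in R$ of prime order $t$ with eigenvalue $1$, and a Sylow
$t$-subgroup $T$ of $R$ containing $x$. Put $K=N_H(T)$ and $N=K\cap R$. By the
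Frattini argument $K$ is a supplement, so $|K:N|=m$. Since $K$ is irreducible,
$t\ne p$. The next proof refines that of \cite[Proposition 2.4]{gy}.

\begin{lemma}
The group $K$ is a primitive linear group.
\end{lemma}

\begin{proof}
Suppose that $K$ permutes the summands of a non-trivial direct decomposition
of $V$. If $N$ were transitive on them, the stabiliser of a summand would be a
reducible supplement. So, adding together the summands in each $N$-orbit, we
obtain $V=W_1\oplus\cdots\oplus W_k$ with $k>1$, where $N$ preserves each
$W_i$ and $K$ permutes them transitively. Let $K_1$ be the stabiliser of $W_1$,
and $m_1=|K_1:N|$, so that $m=km_1$.

By Lemma~\ref{l:count}, $m_1$ divides both $|W_1|-1$ and the number of
$N$-orbits on $W_1\setminus\{0\}$. The non-trivial normal subgroup $N$ acts
non-trivially on $W_1$, so $m_1<|W_1|-1$. Lemma~\ref{l:arith} now contradicts
our assumption on $m$.
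\end{proof}

By Clifford's Theorem, every abelian normal subgroup of $K$ spans a field in
$\mathrm{End}(V)$, and so is cyclic and semiregular on non-zero vectors. Thus
$T$ is non-abelian, and all its characteristic abelian subgroups are cyclic. A
theorem of P.~Hall \cite[III.13.10]{huppert} states that such a group is a
central product $T=E\circ C$, where
\begin{itemize}\itemsep0pt
\item if $t$ is odd, $E$ is extraspecial of order $t^{1+2b}$ and exponent $t$,
and $C$ is cyclic;
\item if $t=2$, $E$ is extraspecial of order $2^{1+2b}$ (we allow $b=0$ and
$|E|=2$), and $C$ is either cyclic, or dihedral, semidihedral or generalised
quaternion of order at least $16$.
\end{itemize}

We exclude the first case by using the central involution of the symplectic
group, in the form familiar from the Weil representation.

\begin{lemma}
We have $t=2$.
\end{lemma}

\begin{proof}
Suppose that $t$ is odd. Then $E=\{g\in T:g^t=1\}$ is normal in $K$. Let
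$\zeta$ generate $Z(E)$; since $\zeta-1$ is invertible,
$1+\zeta+\cdots+\zeta^{t-1}=0$. We can write the elements of $E$ as
$\zeta^ie_v$, with $v$ in a symplectic space $\gf(t)^{2b}$, so that
\[e_ve_w=\zeta^{\langle v,w\rangle}e_{v+w}.\]
The automorphism $\theta:\zeta^ie_v\mapsto\zeta^ie_{-v}$ centralises $Z(E)$
and inverts $E/Z(E)$. The automorphisms with these two properties form the
coset $\theta\,\Inn(E)$. They are all conjugate under $\Inn(E)$, because
$\theta$ inverts this group of odd order. Hence $K=EL$, where $L$ consists of
the elements of $K$ whose action on $E$ commutes with $\theta$. So $L$ is a
supplement.

The elements inverted by $\theta$ are precisely the $e_v$, so $L$ commutes
with $J=\sum_ve_v\in\mathrm{End}(V)$. We have
\[J^2=\sum_ue_u\sum_v\zeta^{\langle v,u\rangle}=t^{2b},\qquad e_wJ=Je_{-w}.\]
Thus $J$ is invertible and not a scalar, and $(J-t^b)(J+t^b)=0$. The kernel of
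$J-t^b$ is therefore a proper non-zero $L$-invariant subspace, a
contradiction.
\end{proof}

\subsection{A Fermat prime}

Now $p$ is odd, and the involution in $Z(T)$ is $-1$. The involution $x$ is
conjugate in $T$ to $-x$. Indeed, if $x\notin C$, an element of $E$ conjugates
$x$ to $-x$; and if $x\in C$, then $C$ is dihedral or semidihedral, and we use
an element of order $4$ in its cyclic maximal subgroup. It follows that $d$ is
even and $\dim C_V(x)=d/2$. Write $d=2^ac$ with $c$ odd.

Let $Y$ be a Sylow $2$-subgroup of $K$. Then $T\leqslant Y$, and $Y/(Y\cap R)$
is isomorphic to a Sylow $2$-subgroup of $K/N$, of order $m_2$. Recall that a
$2$-group acts completely reducibly over $\gf(p)$, and that the dimensions of
its irreducible modules are powers of $2$.

\begin{lemma}\label{l:two}
The number $m_2$ divides $p^{d/2}-1$.
\end{lemma}

\begin{proof}
As $-1\in N$, all $N$-orbits on non-zero vectors have even size. So $2m$
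divides $p^d-1$, by Lemma~\ref{l:count}. This suffices if
$p^{d/2}\equiv1\pmod4$.

Otherwise $p\equiv3\pmod4$ and $d\equiv2\pmod4$. Since $-1$ is a commutator in
$Y$, there is no $Y$-invariant subspace of dimension $1$, and so there is one
of dimension $2$. The Sylow $2$-subgroups of $\gl(2,p)$ are semidihedral, and
the image of $x$ is a non-central involution in the group induced by $Y$ on
this subspace. So that group is dihedral or semidihedral, and the normal
closure of the image of $x$ has index $2$ in it. The kernel of the action lies
in $R$. Hence $m_2\leqslant2$.
\end{proof}

By Lemma~\ref{l:two}, there is an odd prime $s$ such that $m_s$ does not
divide $p^{d/2}-1$. Let $S$ be a Sylow $s$-subgroup of $K$.

\begin{lemma}\label{l:fermat}
The group $C$ consists of scalars, $b=a$, and $S$ acts non-trivially on $T/C$.
Moreover, $s=2^a+1$, the prime $p$ is a primitive root modulo $s$, and
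$p\equiv1\pmod4$ if $a=1$.
\end{lemma}

\begin{proof}
Since $m_s$ divides $p^d-1$, the prime $s$ divides $p^{d/2}+1$. So the order
of $p$ modulo $s$ is divisible by $2^a$, and $s\geqslant2^a+1$.

By \eqref{e:sub}, $S$ does not preserve $C_V(x)$, so it does not centralise
$T$. Let $C_0=C$ if $C$ is cyclic, and otherwise let $C_0$ be the cyclic
maximal subgroup of $C$. Then $T_0=EC_0=C_T(T')$ and $C_0=Z(T_0)$ are
characteristic in $T$. The group $S$ centralises $T/T_0$ and $C_0$, so by
coprime action it acts non-trivially on $T_0/C_0$. It preserves the commutator
form, so $s$ divides $|\Sp(2b,2)|$. Hence $s\leqslant2^b+1$, and
$a\leqslant b$.

The field $F$ spanned by $C_0$ has degree a power of $2$ over $\gf(p)$. The
group $E$ acts $F$-linearly, and its faithful absolutely irreducible modules
have dimension $2^b$. So $2^b|F:\gf(p)|$ divides $d$. This forces $a=b$,
$s=2^a+1$ and $F=\gf(p)$. Thus $p$ is a primitive root modulo $s$, and $C_0$
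consists of scalars, whence $C=C_0$.

If $a=1$ and $p\equiv3\pmod4$, then $T$ has order $8$ and has an automorphism
of order $3$. So $T\cong Q_8$, which is impossible since $x\ne-1$.
\end{proof}

\subsection{The index in the remaining case}

It remains to show that $m$ divides $s(p^c-1)/\gcd(4,p-1)$. The faithful
irreducible character of $E$ is rational-valued, so $V=U\otimes W$, where $U$
is an absolutely irreducible $\gf(p)T$-module of dimension $2^a$ and
$\dim W=c$. The centraliser of $T$ in $\gl(V)$ is $1\otimes\gl(W)$.

We use bars for images in $\Sp(2a,2)$ under the action of $K$ on $T/C$. A
subgroup of odd order with trivial image centralises $T$. Since $2$ has order
$2a$ modulo $s$, we have $|\Sp(2a,2)|_s=s$. So $\bar S=\langle\sigma\rangle$
has order $s$ and is irreducible on $T/C$. Its centraliser in $\Sp(2a,2)$ is a
torus of order $2^a+1$, and so is $\bar S$ itself. If $|C|=2$, then $K$
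preserves the quadratic form on $T/C$ given by squaring. This form has minus
type, since $s$ does not divide $|\mathrm O^+(2a,2)|$.

\begin{lemma}\label{l:s}
Every non-trivial subgroup of $\Sp(2a,2)$ normalised by $\sigma$ has order
divisible by $s$. Moreover, $m_s=s$ and $\bar N=1$.
\end{lemma}

\begin{proof}
If the first statement fails then, by coprime action, $\sigma$ normalises a
non-trivial $u$-group $X$ for some prime $u\ne s$. As $\sigma$ is irreducible,
$X$ fixes no non-zero vector of $T/C$, so $u$ is odd. Now $X\bar S$ is a
Frobenius group whose kernel has order prime to the characteristic and fixes
no non-zero vector. In this situation the module is free for the complement
\cite[Theorem 15.16]{isaacs}, contrary to the irreducibility of $\sigma$.

The subgroup $C_S(T)$ has index $s$ in $S$, and acts on $W$. A non-trivial
irreducible module over $\gf(p)$ for a cyclic $s$-group has even dimension,
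whereas $c$ is odd. So every element of $C_S(T)$ has eigenvalue $1$. As $s$
divides $m$, we get $S\cap N=C_S(T)$. Hence $m_s=s$, and $|\bar N|$ is prime
to $s$. The first statement now gives $\bar N=1$.
\end{proof}

\begin{lemma}\label{l:last}
The group $\bar K$ is an extension of $\bar S$ by a $2$-group, and $m_2$
divides $(p-1)/\gcd(4,p-1)$.
\end{lemma}

\begin{proof}
We show first that $Y/(Y\cap R)$ is cyclic.

\subparagraph{Case 1:} $p\equiv1\pmod4$. The $2$-group $Y$ preserves a maximal
totally isotropic subspace $A/C$ of $T/C$. The abelian group $A$ contains an
element with square $-1$: this is clear if $|C|\geqslant4$, and otherwise
holds because the quadratic form has minus type. Also $A$ is diagonalisable
over $\gf(p)$. Its eigenspaces correspond to the $2^a$ extensions to $A$ of
the scalar character of $C$, which $T$ permutes transitively. So an eigenspace
$V_1$ has dimension $c$, and $Y=TY_1$, where $Y_1$ is the stabiliser of $V_1$
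in $Y$.

As $c$ is odd, $Y_1$ preserves a $1$-dimensional subspace of $V_1$. The kernel
of this action lies in $R$, and $A\leqslant Y_1\cap R$ induces a group of
order divisible by $4$. Hence $Y/(Y\cap R)\cong Y_1/(Y_1\cap R)$ is cyclic of
order dividing $(p-1)/4$.

\subparagraph{Case 2:} $p\equiv3\pmod4$. Here $|C|=2$, and $Y$ preserves a
maximal totally singular subspace $A/C$, of dimension $a-1$. Put $B=C_T(A)$,
so that $B/A=(A/C)^\perp/(A/C)$ is a $2$-dimensional space of minus type. The
elementary abelian group $A$ has $2^{a-1}$ eigenspaces, each of dimension
$2c$, and $T$ permutes them transitively. Define $V_1$ and $Y_1$ as before, so
that $Y=TY_1$.

The normal subgroup $B$ of $Y_1$ induces $Q_8$ on $V_1$, with centre
$\{\pm1\}$. So $Y_1$ preserves no subspace of $V_1$ of dimension $1$, and
therefore preserves one of dimension $2$. On this subspace the only
$2$-elements commuting with $Q_8$ are $\pm1$. Hence an element of $Y_1$ which
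centralises $B/A$ acts on the subspace as an element of $B$, and so lies in
$R$. Thus $m_2$ divides the order of the group induced by $Y$ on $B/A$, which
is at most $2$.

\medskip

By Lemma~\ref{l:s}, $\bar K$ is a quotient of $K/N$, so in both cases it has
cyclic Sylow $2$-subgroups. It therefore has a normal $2$-complement, and is
soluble by the Odd Order Theorem. By Lemma~\ref{l:s} again, a minimal normal
subgroup of $\bar K$ must be $\bar S$. As $\bar S$ is self-centralising,
$|\bar K:\bar S|$ divides $s-1=2^a$.

Finally, suppose that $m_2=2$ in Case 2. Then $\bar Y$ is generated by an
involution $\iota$ which inverts $\sigma$ and acts non-trivially on $B/A$. The
fixed spaces of the involutions $\iota$ and $\iota\sigma$ on $T/C$ have
dimension at least $a$ and meet trivially, so they have dimension exactly $a$.
Now $a$ is even, since $a>1$ and $2^a+1$ is prime. The group $\Omega^-(2a,2)$
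consists of the isometries with even-dimensional fixed space, so it contains
$\iota$. But the stabiliser of $A/C$ in $\Omega^-(2a,2)$ induces on $B/A$ the
group $\Omega^-(2,2)$, of order $3$. This is a contradiction.
\end{proof}

\paragraph{Proof of Proposition~\ref{p:affine}}
Let $u\ne s$ be an odd prime. By Lemma~\ref{l:last}, a Sylow $u$-subgroup of
$K$ centralises $T$. It lies in $1\otimes\gl(W)$, and so preserves a subspace
of dimension $c$. By \eqref{e:sub}, $m_u$ divides $p^c-1$. Together with
Lemmas~\ref{l:fermat}, \ref{l:s} and~\ref{l:last}, this shows that $m$ has
type (c).\qed

\section{Examples}\label{s:ex}

\subsection{General remarks}

Suppose that $G$ has a non-trivial two-point stabiliser, and that $G/D(G)$ is
cyclic of order $m$. By Lemma~\ref{l:between}, every divisor of $m$ is then
the index for a non-Frobenius group of the same degree. So, for
Theorem~\ref{t:power}, it is enough to realise each listed number as the order
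of a cyclic group $H/R(H)$, where $H\leqslant\gl(d,p)$ and $R(H)\ne1$.

\subsection{The examples}

\paragraph{Degrees which are not prime powers}
Let $m$ divide all the numbers $n_p-1$. Write the ring
$\prod_{p\mid n}\gf(n_p)$ as a product $A_1\times A_2$ of non-zero rings, and
choose an element $(\lambda_1,\lambda_2)$ which has multiplicative order $m$
in each field. Let $G$ consist of the permutations
\[(y,z)\mapsto(\lambda_1^iy+f(z),\ \lambda_2^iz+w)\]
of $A_1\times A_2$, where $0\leqslant i<m$, $w\in A_2$, and $f:A_2\to A_1$ is
any function. If $i\ne0$, then both $\lambda_j^i-1$ are units, and there is
exactly one fixed point. If $i=0$, the number of fixed points is a multiple of
$|A_1|$. So $D(G)$ consists of the elements with $i=0$, and has index $m$.
Taking $i=0$, $w=0$ and $f\ne0$ with $f(0)=0$ shows that $G$ is not a
Frobenius group. This completes the proof of Theorem~\ref{t:sylow}.

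\paragraph{Type (a)}
This extends the example in \cite[Section 3.2]{bcgr}. Let $q=p^e$, and let $H$
consist of the maps $y\mapsto\lambda y^{q^i}$ of $\gf(p^d)$, with
$\lambda\ne0$. The norm of $\lambda$ defines a homomorphism from $H$ onto
$\gf(q)^\times$, whose kernel contains every element fixing a non-zero vector.
The kernel is generated by the maps $y\mapsto\lambda y^q$ with $\lambda$ of
norm $1$, and these fix non-zero vectors by Hilbert's Theorem 90. So
$R(H)\ne1$, and $H/R(H)$ is cyclic of order $q-1$.

\paragraph{Type (b)}
Let $q=p^{d/r}$, and let $\omega$ generate $\gf(q)^\times$. Let
$E\leqslant\gl(r,q)$ be the group of diagonal matrices whose entries are
$t$th roots of unity. Let $h$ be a monomial matrix which permutes the
coordinates cyclically, with non-zero entries $1,\ldots,1,\omega$, and put
$H=E\langle h\rangle$. Since $h^r=\omega$, the group $H/E$ is cyclic of order
$r(q-1)/t$. Clearly $E\leqslant R(H)$.

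Suppose that $g\in Eh^i$ has eigenvalue $1$. If $r\nmid i$, then $g^r$ is a
scalar $\varepsilon\omega^i$ with $\varepsilon^t=1$. So $\omega^{it}=1$, which
is impossible because $r$ divides $q-1$ but not $it$. Hence $g$ lies in
$E\omega^{i/r}$, and its eigenvalue $1$ shows that $\omega^{i/r}$ is a $t$th
root of unity. Thus $g\in E$, and $R(H)=E$.

\paragraph{Type (c)}
Let $E=2^{1+2a}_-$, acting absolutely irreducibly on $\gf(p)^{2^a}$. As
$\Out(E)\cong\mathrm O^-(2a,2)$, there is an automorphism of $E$ of order $s$.
It is induced by some $\sigma\in\gl(2^a,p)$, since the faithful irreducible
module is unique. As $s\nmid p-1$, we may multiply by a scalar to get
$\sigma^s=1$. Then $\sigma$ is irreducible, because $p$ has order $2^a$ modulo
$s$, and so no non-identity power of $\sigma$ has eigenvalue $1$.

Extend scalars to $\gf(p^c)$, and put $Z=\gf(p^c)^\times$,
$Z_4=\{z\in Z:z^4=1\}$ and $H=EZ\langle\sigma\rangle$. Since $s\nmid|EZ|$, an
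element outside $EZ$ has a power conjugate to $\sigma$, and so has no
eigenvalue $1$. If $y\in E$ and $z\in Z$, then $(yz)^4=z^4$. Hence
$R(H)\leqslant EZ_4$.

Conversely, $EZ_4$ is generated by its non-central involutions, which have
eigenvalue $1$. If $p\equiv3\pmod4$, this holds because $a\geqslant2$, so that
the singular vectors span $E/Z(E)$. If $p\equiv1\pmod4$, let $i$ generate
$Z_4$. Then every non-trivial coset of $Z_4$ contains an involution, and
$iyy'$ is an involution whenever $y$ and $y'$ are non-commuting involutions.
So $R(H)=EZ_4$, and $H/R(H)$ is cyclic of order $s(p^c-1)/\gcd(4,p-1)$.

\paragraph{Product action}
We adapt a construction from \cite[Section 4.2]{bcgr}. It is shown there that
$\mathrm{P}\Gamma\mathrm{L}(2,8)=T\rtimes\langle\varphi\rangle$, acting on
$28$ points, has all its derangements in the primitive subgroup $T=\psl(2,8)$
of index $3$. Let $k$ be a power of $3$, let
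$g=(\varphi,1,\ldots,1)(1,2,\ldots,k)$, and let $G=T^k\langle g\rangle$ in its
primitive product action of degree $28^k$.

Take $y\in T^kg^i$ with $3k\nmid i$, and put $j=\gcd(i,k)$. Then $3\nmid i/j$,
and $y^{k/j}$ is an element of the base group with every component in
$T\varphi^{i/j}$. So $y^{k/j}$ has a unique fixed point, which $y$ must fix.
Hence $D(G)$ is the minimal normal subgroup $T^k$, and
$|G:D(G)|=3k=3\log_{28}n$.

\section{Primitive groups}\label{s:prim}

In this section $G$ is a non-affine primitive group of degree $n$, and
$m=|G:D(G)|$.

\subsection{Diagonal type and product action}\label{s:product}

If $G$ has a regular non-abelian minimal normal subgroup, then $m=1$
\cite[Lemma 5.2]{bcgr}. Otherwise, by the O'Nan--Scott Theorem and
\cite{kovacs}, we have $G\leqslant H\wr S_k$ in product action, for some
$k\geqslant1$. Here $H$ is primitive of almost simple or diagonal type and of
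degree $n^{1/k}$, the group $G$ is transitive on the coordinates, and the
stabiliser of a coordinate induces $H$ on it. As in
\cite[Proposition 5.4]{bcgr}, all preimages in this stabiliser of derangements
of $H$ are derangements. They generate the full preimage of $D(H)$, so
\begin{equation}\label{e:prod}
m\text{ divides }k\,|H:D(H)|.
\end{equation}

So it suffices to prove the inequality $28^{m/3}\leqslant n$ of
Theorem~\ref{t:log} when $k=1$. If $G$ has diagonal type, with socle $T^j$,
then $m$ is $1$ or $j$ by \cite[Lemma 5.3]{bcgr}, and
$28^{j/3}<60^{j-1}\leqslant|T|^{j-1}=n$.

\subsection{Almost simple type}

We use the following form of a theorem of Guralnick, M\"uller and Saxl
\cite[Theorem 1.5]{gms}; see \cite[Theorem 5.7]{bcgr}.

\begin{theorem}\label{t:gms}
Let $A$ be an almost simple primitive group with socle $T$, such that $A/T$ is
cyclic and $D(A)\ne A$. Then $T$ has Lie type over a field of order $q=p^f$,
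and a point stabiliser $M$ in $T$ is as in one of the following cases:
\begin{enumerate}\itemsep0pt
\item $M$ is the centraliser of a field automorphism of odd prime order $r$;
\item $T=\psl(2,2^f)$ with $f\geqslant3$ odd, and $M$ is dihedral of order
$2(q+1)$;
\item $T=\psl(2,q)$ with $p$ odd and $f$ even, and $M$ is dihedral of order
$q-1$;
\item $T=\psl(2,3^f)$ with $f\geqslant3$ odd, and $M$ is dihedral of order
$q+1$;
\item $T=\Sz(2^f)$, and $M$ is a Sylow $5$-normaliser;
\item $T=\psu(3,2^f)$ with $f\geqslant3$ odd, and $M$, of order $2(q+1)^2$, is
the stabiliser of an orthogonal decomposition into three $1$-spaces.
\end{enumerate}
\end{theorem}

Let $G$ be almost simple with socle $T$, and suppose that $m>1$. Choose
$g\in G\setminus D(G)$, and a system of at least two blocks on which
$A=T\langle g\rangle$ acts primitively. This action is faithful, since $T$ is
transitive, and its derangements lie in $A\cap D(G)\ne A$. So
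$T_\alpha\leqslant M$ for some $M$ in Theorem~\ref{t:gms}, and
$n\geqslant|T:M|$.

Let $\hat T$ be the group of inner-diagonal automorphisms of $T$, and write
$|\Aut(T):\hat T|=f\gamma$. Then $\gamma=6$ for type $D_4$, $\gamma=3$ for
type ${}^3D_4$, and $\gamma\leqslant2$ otherwise. For this and the other
standard facts below, see \cite[Chapters 2 and 4]{gls}. In case (a) we have
$q=q_0^r$, and $M$ lies in the inner-diagonal group of the same type over
$\gf(q_0)$. (If the automorphism of order $3$ of ${}^3D_4(q)$ with centraliser
$G_2(q)$ is counted as a field automorphism, then in that case
$m\leqslant3f$ and $n>q^6>28^f$, so we may ignore it.)

\begin{lemma}\label{l:diag}
We have $G\cap\hat T\leqslant D(G)$, and so $m\leqslant f\gamma$.
\end{lemma}

\begin{proof}
Since $T\leqslant D(G)$, we may assume that $\hat T\ne T$. Then $T$ has a
semisimple element $y$ whose order does not divide $|M|$. In cases (c), (d)
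and (f), take $y$ of order $(q+1)/2$, $(q-1)/2$ and $(q^2-q+1)/3$
respectively. In case (a), let $h\geqslant2$ be largest such that the
cyclotomic polynomial $\Phi_h(q)$ occurs in the order formula for $T$, and
take the order of $y$ to be a primitive prime divisor of $p^{fh}-1$. This
exists by Zsigmondy's Theorem, since $f\geqslant3$ and $T\ne\psl(2,8)$.

Thus $y$ is a derangement. It cannot commute with an element having a unique
fixed point, so $C_G(y)\leqslant D(G)$. Now $y$ lies in a maximal torus $S$ of
$\hat T$, and $\hat T=TS$ \cite[Theorem 2.2.6]{gls}. As $S$ is abelian,
$G\cap\hat T=T(G\cap S)\leqslant D(G)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{t:log}}
Groups attaining the bound were given in Section~\ref{s:ex}. By
Section~\ref{s:product} and Lemma~\ref{l:diag}, it remains to check that
$|T:M|\geqslant28^{f\gamma/3}$.

In case (b), $\gamma=1$ and $|T:M|=2^{f-1}(2^f-1)$. This is $28$ when $f=3$,
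and grows by a factor greater than $4$ when $f$ increases by $1$. In cases (c)
and (d), $\gamma=1$ and $|T:M|=q(q\pm1)/2\geqslant9^f/3>4^f$. In case (e),
$\gamma=1$ and $|M|=4(q\pm\sqrt{2q}+1)$, so $|T:M|>q^2=4^f$. In case (f),
$\gamma=2$ and $|T:M|=q^3(q-1)(q^2-q+1)/6>q^4=4^{2f}$. These estimates suffice,
since $4^3>28$.

In case (a), put $z=q/q_0\geqslant4^{f/3}\geqslant4$. It is enough to show
that $|T:M|\geqslant z^{5\gamma/2}$, since the right-hand side is at least
$32^{f\gamma/3}$. If $|T|_p=q^\nu$, then $|T:M|_p=z^\nu$. We have
$\nu\geqslant5\gamma/2$ except for the six families in the table below. For
these, the order formulae and the inequalities $(q^i-1)/(q_0^i-1)>z^i$ and
$(q^i+1)/(q_0^i+1)>z^i/2$ give the lower bounds shown.
\[
\begin{array}{l|c|c}
T&\gamma&\text{lower bound for }|T:M|\\\hline
\psl(2,q)&1&z^3/2\\
\Sz(q)&1&z^5/2\\
\psl(3,q)&2&z^8/3\\
\psu(3,q)&2&z^8/6\\
\Sp(4,2^f)&2&z^{10}\\
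\mathrm P\Omega^+(8,q)&6&z^{28}/4
\end{array}
\]
Each is at least $z^{5\gamma/2}$, because $z\geqslant4$.\qed

\section{Groups of prime power degree}

\paragraph{Proof of Theorem~\ref{t:power}}
All the listed indices occur, by Section~\ref{s:ex}. Conversely, let $G$ be a
transitive non-Frobenius group of degree $p^d$, where $d\geqslant1$, and
suppose that $m=|G:D(G)|>1$. If $G$ is imprimitive or affine, then
$d\geqslant2$, and Lemma~\ref{l:imprim} or Proposition~\ref{p:affine} applies.

Otherwise $G\leqslant H\wr S_k$ as in Section~\ref{s:product}. The degree
$p^{d/k}$ of $H$ is a prime power, so $H$ is almost simple and
$p^{d/k}\geqslant5$. Guralnick~\cite{guralnick} showed that a transitive
non-abelian simple group of prime power degree is either $2$-transitive, or is
$\psu(4,2)$ of degree $27$, with subdegrees $1$, $10$ and $16$. Since $D(H)$
contains the socle, its non-trivial suborbits have distinct sizes. So $D(H)=H$,
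by Lemma~\ref{l:count}. By \eqref{e:prod}, $m$ divides $k$, which divides $d$.
Thus $d\geqslant2$, and Lemma~\ref{l:arith}, applied to the factorisation
$m=m\cdot1$, shows that $m$ has type (a) or (b).\qed

\paragraph{Proof of Corollary~\ref{c:max}}
Only the case $n=p^d$ with $d>1$ needs proof. Put $Q=p^{d/\ell}$. The largest
number of type (a) is $Q-1$.

The order of $p$ modulo $\ell$ (when $p\ne\ell$) is coprime to $d$, so $\ell$
divides $Q-1$ if and only if $p\equiv1\pmod\ell$. When this holds and $\ell$
is odd, $p$ is also odd, and the largest number of type (b) with $r=\ell$ is
$\ell(Q-1)/2$. When $r=\ell=2$, the numbers of type (b) are less than $Q-1$,
and the two expressions in the corollary agree.

Next consider type (b) with $r>\ell$. Put $y=p^{d/(r\ell)}$, so that $r$
divides $y^\ell-1$. Either $r$ divides $y-1$, or $\ell$ divides $r-1$ and
hence $r-\ell\geqslant(r-1)/2$. In both cases $y^{r-\ell}>r/2$, and so
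$r(y^\ell-1)/2<y^r-1=Q-1$.

For type (c) we have $\ell=2$. If $a=1$, the number listed is $3(Q-1)/4$. If
$a\geqslant2$, then $(Q-1)/(p^c-1)\geqslant2^{a-1}+1>s/2$, so again it is less
than $Q-1$.

Finally, our example of type (a) is primitive, and a group with index greater
than $Q-1$ is primitive by Lemma~\ref{l:imprim}.\qed

\section{One more problem}

We have determined the possible orders of $G/D(G)$ in each degree, but not the
possible isomorphism types. Our examples show that every order which occurs is
realised by a cyclic quotient. Non-cyclic quotients also occur; see
\cite[Section 7]{bcgr} and~\cite{bcgs}.

\begin{qn}
For a given $n$, which groups are isomorphic to $G/D(G)$ for some transitive
non-Frobenius group $G$ of degree $n$?
\end{qn}

\end{document}
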